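\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bB}{\bm{B}}
\newcommand{\ipot}{i^{\mathrm{pot}}}
\DeclareMathOperator{\Var}{Var}

\title{Mutual information in sparse spiked matrix estimation:\\
a proof by two tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
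\maketitle

\begin{abstract}
\noindent
We revisit the problem of recovering a sparse rank-one matrix from gaussian
noise. Barbier and Macris proved variational formulas for the mutual
information of the spiked Wigner and Wishart models at sub-linear sparsity.
We give a short, self-contained proof of both formulas, with smaller error
terms. The free energy is replaced by the logarithm of a moment of the
likelihood ratio, of order slightly above one. One computation shows that this
function is convex in the signal strengths and that its Hessian bounds the
total variance of the overlap. The upper and lower bounds are then two of its
tangent planes. No interpolation path and no concentration of measure are
used. In the Wigner case the argument extends to every sub-linear sparsity
exponent.
\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

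Many tasks in high-dimensional statistics, sparse principal component analysis
among them, come down to finding a low-rank matrix hidden in noise. When the
prior is known, the mutual information between signal and data governs how
well this can be done. This paper is about computing it when the signal has
far fewer non-zero entries than coordinates.

There are two standard models. In the \emph{spiked Wishart model} the data are
the entries of $\sqrt{\lambda/n}\,\bU\otimes\bV$ plus independent standard
gaussians, where $\bU\in\mathbb{R}^n$ and $\bV\in\mathbb{R}^m$ are independent
vectors with i.i.d.\ entries. In the \emph{spiked Wigner model} the hidden
matrix is $\sqrt{\lambda/n}\,\bX\otimes\bX$ and the noise is symmetric. The
models are called \emph{sparse} when the fraction of non-zero entries of $\bV$
or $\bX$ vanishes as $n$ grows. The relevant signal strength $\lambda$ then
diverges, so limit theorems for a fixed prior do not apply.

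\subsection{Background}

For a fixed prior, the replica method predicts that the mutual information per
variable converges to the value of a low-dimensional variational problem
\cite{LKZ}. One inequality was obtained by Guerra's interpolation \cite{KXZ}.
The full formula was then proved by spatial coupling \cite{BDM}, by the cavity
method \cite{LM,Mio}, by adaptive interpolation \cite{BMadapt}, through the
Franz--Parisi potential \cite{EK}, and through Hamilton--Jacobi equations
\cite{Mou,CMX}.

Barbier and Macris \cite{BM} showed that the formulas remain valid when the
sparsity is of order $n^{-\beta}$, for $\beta<1/6$ (Wigner) and $\beta<1/3$
(Wishart). From this they derived, heuristically, $0$--$1$ transitions for the
minimum mean-square error. Their proof builds an interpolation path from a
differential equation and controls the Jacobian of its flow. It also needs the
overlap to concentrate along the path. This is the longest part. It combines
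the Poincar\'e and Efron--Stein inequalities for the free energy, separate
bounds on the thermal and quenched fluctuations of an auxiliary observable,
and an inequality that transfers these bounds to the overlap.

\subsection{Our contributions}

We prove the two main theorems of \cite{BM} (theorems \ref{thm:wigner} and
\ref{thm:wishart} below) without any of these steps. Add a gaussian side
channel that observes the signal directly, and let $\cZ$ be the likelihood
ratio of the data with respect to pure noise. The mutual information is an
explicit term minus $\EE[\cZ\ln\cZ]$. We work instead with
\[
f_k=\frac{2}{nk(k-1)}\ln\EE\,\cZ^k,\qquad 1<k\le2,
\]
viewed as a function of the signal strengths. Its gradient is a mean overlap.
Proposition \ref{prop:main} says that its Hessian is at least $nk(k-1)/2$
times the covariance of the overlaps, \emph{thermal and quenched fluctuations
together}. For $k=2$ this is an equality, because $\EE\,\cZ^2$ is the Laplace
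transform of the overlaps. At $k=1$ the factor vanishes and only convexity is
left. We take $k$ close enough to $1$ to approximate the mutual information,
and far enough from $1$ to keep the variance bound.

The rest uses only that a convex function lies above its tangent planes. A
tangent plane at a point where the matrix is not observed gives the upper
bound on the mutual information. A tangent plane at a point close to the
original model, selected by the mean value theorem, gives the lower bound.
Apart from elementary inequalities, the only tool is It\^o's formula.

\subsection{Related work}

The shortest earlier proof that we know for the Wigner model is that of
El~Alaoui and Krzakala \cite{EK}. It uses two interpolations, Laplace's method
on a grid of overlap values, two concentration arguments to exchange maxima
and expectations, and a separate inequality for negative overlaps. It is
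written for fixed $\lambda$, where its rate $\ln n/\sqrt n$ is better than our
$n^{-1/3}$. It relies on the sign of a remainder term, and in the Wishart
model that term has no sign. Reeves \cite{Ree} treats both models by adaptive
interpolation, with an error of order $(1+\lambda)n^{-1/5}$ that is uniform
over bounded priors. In the sparse Wigner scaling this reaches $\beta<1/10$.
He also uses It\^o calculus, to bound overlap fluctuations by the variance of
the free energy.

The work closest to ours in spirit is that of Chen, Mourrat and Xia
\cite{CMX}, and the idea of exploiting joint convexity comes from there. The
case $k=1$ of proposition \ref{prop:main} is known, see \cite{PP} and
\cite[section 2.2]{CMX}. In \cite{CMX} it is combined with concentration of
the free energy to identify the limit as a viscosity solution. Our two tangent
planes are a finite-$n$ version of the idea behind Hopf's formula \cite{Hopf},
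which writes a convex solution as an envelope of affine ones.

Perturbing by a weak side channel is standard, and is done in \cite{BM}.
Real moments of a partition function, with the associated change of measure,
are classical in spin glass theory. In particular Talagrand \cite{Tal} studied
them for the Sherrington--Kirkpatrick model, where orders above one are
replica symmetric. What is new here, to our knowledge, is the variance bound
of proposition \ref{prop:main} for $1<k<2$ and its use at a single point in
place of an interpolation.

Finally, the Wigner theorem of \cite{BM} also appears in \cite{BMR}, whose
authors suggest that the condition $\beta<1/6$ comes from the method. Appendix
\ref{app:sparse} confirms this. For binary signals, the $0$--$1$ transition
itself was proved at all sub-linear sparsities by Niles-Weed and Zadik
\cite{NZ}, by a second moment method that bypasses the variational formula.

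\section{Sparse spiked matrix models: setting and results}

\subsection{The Wigner model}

Let $P_X$ be a probability measure on $[-S,S]$ with second moment $\rho$. The
signal $\bX\sim P_X^{\otimes n}$ is observed through
\[
W_{ij}=\sqrt{\frac{\lambda}{n}}\,X_iX_j+Z_{ij},\qquad 1\le i<j\le n,
\]
with i.i.d.\ standard gaussian $Z_{ij}$. With $X\sim P_X$ and an independent
$Z\sim\mathcal N(0,1)$, the \emph{potential} is
\[
\ipot(q)=\frac{\lambda}{4}(q-\rho)^2+I\big(X;\sqrt{\lambda q}\,X+Z\big).
\]
In the sparse regime of \cite{BM}, $P_X=(1-\rho_n)\delta_0+\rho_np_X$ for a
fixed law $p_X$ on $[-S,S]$ with second moment one, so that $\rho=\rho_n$, and
\begin{equation}\label{regime}
\lambda=\lambda_n=\frac{4\gamma|\ln\rho_n|}{\rho_n},\qquad
\rho_n=\Theta(n^{-\beta}),\qquad\gamma>0.
\end{equation}
As in \cite{BM}, sparsity parameters that enter through a logarithm are
understood to stay away from $1$. This is automatic for large $n$ if
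$\beta>0$.

\begin{thm}[Wigner model]\label{thm:wigner}
There is an absolute constant $C$ such that, for every $P_X$ on $[-S,S]$, every
$\lambda>0$ and every $n\ge2$,
\begin{equation}\label{wigner}
0\le\inf_{q\in[0,\rho]}\ipot(q)-\frac1nI(\bX;\bW)
\le C\,\frac{1+\lambda S^4}{n^{1/3}}\,.
\end{equation}
In particular, in the regime \eqref{regime} with $\beta\in[0,1/6)$ there is
$C'$ independent of $n$ such that
\begin{equation}\label{wigner-sparse}
\frac{1}{\rho_n|\ln\rho_n|}\Big|\frac1nI(\bX;\bW)
-\inf_{q\in[0,\rho_n]}\ipot(q)\Big|\le\frac{C'}{n^{(1-6\beta)/3}}\,.
\end{equation}
\end{thm}

The second statement follows from the first because $\lambda_n$ is bounded
away from zero and
$\lambda_n/(\rho_n|\ln\rho_n|)=4\gamma/\rho_n^2=O(n^{2\beta})$. Theorem 1 of
\cite{BM} is \eqref{wigner-sparse} with the weaker rate
$(\ln n)^{1/3}n^{-(1-6\beta)/7}$.

\subsection{The Wishart model}

Let $P_U$ and $P_V$ be probability measures on $[-S,S]$ with second moments
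$\rho_U$ and $\rho_V$. Take independent $\bU\sim P_U^{\otimes n}$ and
$\bV\sim P_V^{\otimes m}$, and write $\alpha=m/n$. The data are
$\bW=\sqrt{\lambda/n}\,\bU\otimes\bV+\bZ$, where $\bZ$ has i.i.d.\ standard
gaussian entries. With $U\sim P_U$ and $V\sim P_V$ the potential is
\[
\ipot(q_U,q_V)=\frac{\lambda\alpha}{2}(q_U-\rho_U)(q_V-\rho_V)
+I\big(U;\sqrt{\lambda\alpha q_V}\,U+Z\big)
+\alpha I\big(V;\sqrt{\lambda q_U}\,V+Z\big).
\]
In the sparse regime of \cite{BM} both priors are mixtures as above,
$\alpha=\alpha_n$ and $\rho_U=\rho_{U,n}$ have positive limits, and
\begin{equation}\label{regime2}
\rho_V=\rho_{V,n}=\Theta(n^{-\beta}),\qquad
\lambda=\lambda_n=\sqrt{\frac{4\gamma|\ln\rho_{V,n}|}{\alpha_n\rho_{V,n}}}\,.
\end{equation}

\begin{thm}[Wishart model]\label{thm:wishart}
There is an absolute constant $C$ such that, for all $P_U,P_V$ on $[-S,S]$,
all $\lambda>0$ and all $n,m\ge1$,
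\[
0\le\Delta\equiv\inf_{q_U\in[0,\rho_U]}\,\sup_{q_V\in[0,\rho_V]}\ipot(q_U,q_V)
-\frac1nI\big((\bU,\bV);\bW\big)
\le C(1+\alpha)^2\,\frac{1+\lambda S^4}{n^{1/3}}\,.
\]
In particular, in the regime \eqref{regime2} with $\beta\in[0,1/3)$ there is
$C'$ independent of $n$ such that
\[
\frac{|\Delta|}{\sqrt{\rho_{V,n}|\ln\rho_{V,n}|}}
\le\frac{C'}{n^{(1-3\beta)/3}}\,.
\]
\end{thm}

Here the second statement follows from
$\lambda_n/\sqrt{\rho_{V,n}|\ln\rho_{V,n}|}=O(1/\rho_{V,n})=O(n^\beta)$.
Theorem 2 of \cite{BM} has the weaker rate
$(\ln n)^{1/3}n^{-2(1-3\beta)/9}$.

\section{Analysis by tangent planes: the Wigner case}\label{sec:proof}

This section contains the whole proof of theorem \ref{thm:wigner}. Dividing the
signals by $S$, dividing the $q$'s and $\rho$'s by $S^2$, and multiplying
$\lambda$ by $S^4$ changes neither the data nor the potentials. We therefore
assume $S=1$ for the rest of the paper.

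\subsection{The tilted model.}

We use a notation that covers both models. Let $\bX$ have an arbitrary law
$P$, and let $\phi_0,\dots,\phi_d$ be bounded measurable maps into Euclidean
spaces. For $r\in[0,\infty)^{d+1}$ consider the observations
\[
\bY_a=\sqrt{r_a}\,\phi_a(\bX)+\bZ_a,\qquad 0\le a\le d,
\]
with independent standard gaussian vectors $\bZ_a$. The density of the law of
$\bY$ with respect to that of $\bZ$, evaluated at $\bZ$, is
\[
\cZ=\int w(\bx)\,dP(\bx),\qquad
w(\bx)=\exp\sum_{a}\Big(\sqrt{r_a}\,\bZ_a\cdot\phi_a(\bx)
-\frac{r_a}{2}\|\phi_a(\bx)\|^2\Big).
\]
The bracket $\langle-\rangle$ denotes the average over independent replicas
$\bx^{(1)},\bx^{(2)},\dots$ drawn from $w\,dP/\cZ$. Their \emph{overlaps} are
\[
Q_a^{ij}=\frac1n\,\phi_a(\bx^{(i)})\cdot\phi_a(\bx^{(j)}),\qquad
Q_a=Q_a^{12}.
\]
For $k\in[1,2]$ put $\theta=k-1$ and $\kappa=k\theta/2$. Define the
\emph{tilted expectation} $\EE_k[-]=\EE[\cZ^k-]/\EE\,\cZ^k$, and write
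$\Var_k$ for the variance under the probability measure
$\EE_k\langle-\rangle$. Under $\EE_1$ the vector $\bZ$ has the law of the data
$\bY$. Finally set
\[
f_k(r)=\frac{1}{n\kappa}\ln\EE\,\cZ^k\quad(k>1),\qquad
f_1(r)=\frac2n\,\EE[\cZ\ln\cZ].
\]
The identity $I(\bX;\bY)=\EE\,D(P_{\bY|\bX}\|P_{\bZ})-D(P_{\bY}\|P_{\bZ})$
between relative entropies reads
\begin{equation}\label{info}
\frac1nI(\bX;\bY)=\frac1{2n}\sum_ar_a\,\EE\|\phi_a(\bX)\|^2-\frac12f_1(r).
\end{equation}
Since $kf_k=\frac{2}{n\theta}\ln\EE_1e^{\theta\ln\cZ}$ for $k>1$, Jensen's
inequality gives
\begin{equation}\label{jensen}
f_1\le kf_k .
\end{equation}

For the Wigner model we take $P=P_X^{\otimes n}$,
$\phi_0(\bx)=n^{-1/2}(x_ix_j)_{i<j}$ and $\phi_1(\bx)=\bx$. The original
problem is the point $r=(\lambda,0)$. We write $\psi_k(y)$ for the function
$f_k$ of the scalar channel $\sqrt y\,X+Z$, for which $n=1$. Applying
\eqref{info} to the matrix and to the scalar channel gives
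\begin{equation}\label{dictionary}
\frac1nI(\bX;\bW)=\frac{\lambda\rho^2}{4}\Big(1-\frac1n\Big)
-\frac12f_1(\lambda,0),\qquad
\ipot(q)=\frac{\lambda\rho^2}{4}-\frac12g(q),
\end{equation}
where $g(q)=\psi_1(\lambda q)-\lambda q^2/2$. We thus have to compare
$f_1(\lambda,0)$ with the maximum of $g$.

\begin{lemma}[Boundary values]\label{lem:boundary}
At $r=(0,y)$ the pairs $(x_i^{(1)},x_i^{(2)})$, $1\le i\le n$, are i.i.d.\
under $\EE_k\langle-\rangle$, and $f_k(0,y)=\psi_k(y)$. Moreover there is an
absolute constant $C_0$ such that, for $b\ge1$, $0\le y\le b$ and
$0<\theta\le1/b$,
\[
k\psi_k(y)\le\psi_1(y)+C_0\,\theta b^2 .
\]
\end{lemma}

\begin{proof}
When $r_0=0$, both $w$ and $\cZ$ factor over the coordinates, which proves the
first sentence. For the scalar channel let $\Lambda=\ln\cZ$. Under $\EE_1$ it
is distributed as $\ln\int e^{yxX+\sqrt y\,xZ-yx^2/2}dP_X(x)$, whose absolute
value is at most $bG$ with $G=\frac32+|Z|$. The inequalities $\ln s\le s-1$
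and $e^s-1-s\le s^2e^{|s|}/2$ give
\begin{equation}\label{scalar}
k\psi_k(y)-\psi_1(y)
=\frac2\theta\ln\EE_1e^{\theta\Lambda}-2\,\EE_1\Lambda
\le\frac2\theta\,\EE_1\big[e^{\theta\Lambda}-1-\theta\Lambda\big]
\le\theta b^2\,\EE\big[G^2e^{G}\big].
\end{equation}
The last expectation is a finite number, which we call $C_0$.
\end{proof}

\subsection{Fundamental convexity inequality.}

The next statement holds for any $P$ and any bounded $\phi_a$. We write
$\partial_a=\partial/\partial r_a$. Derivatives on the boundary of the orthant
are one-sided.

\begin{proposition}[Convexity inequality]\label{prop:main}
For $k\in[1,2]$ the function $f_k$ is $\mathcal C^2$ on $[0,\infty)^{d+1}$.
For $c\in\mathbb{R}^{d+1}$ let $\partial=\sum_ac_a\partial_a$ and
$Q=\sum_ac_aQ_a$. Then
\begin{equation}\label{main}
\partial f_k=\EE_k\langle Q\rangle,\qquad
\partial^2f_k\ge n\kappa\,\Var_k(Q).
\end{equation}
In particular $f_k$ is convex. It is also non-decreasing in each $r_a$, since
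$\langle Q_a\rangle=\|\langle\phi_a\rangle\|^2/n$.
\end{proposition}

\begin{proof}
Fix $a$, and realise $\sqrt{r_a}\,\bZ_a$ as a standard Brownian motion $\bB$
at time $r_a$, independent of the other noises. In this time variable
\[
dw(\bx)=w(\bx)\,\phi_a(\bx)\cdot d\bB,\qquad
d\cZ=\cZ\,\langle\phi_a\rangle\cdot d\bB .
\]
By It\^o's formula, $\cZ^k$ has drift
$\kappa\cZ^k\|\langle\phi_a\rangle\|^2$ and $2\cZ\ln\cZ$ has drift
$\cZ\|\langle\phi_a\rangle\|^2$. For fixed $\bx,\bx'$, the product
$\Pi=w(\bx)w(\bx')\cZ^{k-2}$ has drift
\[
\Pi\,\Big\{\phi_a(\bx)\cdot\phi_a(\bx')
+(k-2)\big(\phi_a(\bx)+\phi_a(\bx')\big)\cdot\langle\phi_a\rangle
+\frac{(k-2)(k-3)}{2}\|\langle\phi_a\rangle\|^2\Big\}.
\]
For $r$ in a compact set, $w^{\pm1}$ and $\cZ^{\pm1}$ are bounded by
$Le^{L\|\bZ\|}$ for some constant $L$. So the stochastic integrals have mean
zero, and the $r_a$-derivative of each expectation is the expected drift,
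which is continuous in $r$.

The first two drifts give
$\partial\,\EE\,\cZ^k=n\kappa\,\EE[\cZ^k\langle Q\rangle]$ and the first
formula in \eqref{main}. To differentiate once more, write
\[
\EE_k\langle Q\rangle=\frac{1}{\EE\,\cZ^k}\iint
Q(\bx,\bx')\,\EE[\Pi]\,dP(\bx)\,dP(\bx')
\]
and use the third drift, expressing each factor $\langle\phi_a\rangle$ through
a new replica. With $Q^{ij}=\sum_ac_aQ_a^{ij}$ and
\[
M_2=\EE_k\langle Q^{12}Q^{12}\rangle,\qquad
M_1=\EE_k\langle Q^{12}Q^{13}\rangle,\qquad
M_0=\EE_k\langle Q^{12}Q^{34}\rangle,
\]
the quotient rule gives
\begin{align*}
\frac1n\,\partial^2f_k
&=M_2+2(k-2)M_1+\frac{(k-2)(k-3)}{2}M_0-\kappa\big(\EE_k\langle Q\rangle\big)^2\\
&=\kappa\Var_k(Q)+(2-k)(M_2-2M_1+M_0)+\frac{(2-k)(k-1)}{2}(M_2-M_0).
\end{align*}
The last two terms are non-negative, because the replicas are exchangeable and
therefore
\[
M_2-2M_1+M_0=\tfrac14\EE_k\big\langle(Q^{12}-Q^{13}-Q^{42}+Q^{43})^2\big\rangle,
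\qquad
M_2-M_0=\tfrac12\EE_k\big\langle(Q^{12}-Q^{34})^2\big\rangle .\qedhere
\]
\end{proof}

For the scalar channel, \eqref{main} and $\EE\,w(x)=1$ give
\begin{equation}\label{slope}
0\le\psi_1'=\EE\big[\cZ\langle x\rangle^2\big]
\le\EE\big[\cZ\langle x^2\rangle\big]=\rho .
\end{equation}
For the Wigner model, with $s_i=x_i^{(1)}x_i^{(2)}$, the overlaps are
\begin{equation}\label{overlaps}
Q_1=\frac1n\sum_is_i\in[-1,1],\qquad
Q_0=\frac1{n^2}\sum_{i<j}s_is_j\le\frac12Q_1^2 .
\end{equation}
Theorem \ref{thm:wigner} is the combination of the next two propositions.

\subsection{Upper bound: tangent plane at the decoupled model.}

\begin{proposition}[Upper bound]
For every $q\ge0$ we have $\frac1nI(\bX;\bW)\le\ipot(q)$.
\end{proposition}

\begin{proof}
Let $\bar q=\psi_1'(\lambda q)\in[0,\rho]$. At the point $(0,\lambda q)$ the
$s_i$ are i.i.d.\ with mean $\bar q$ under $\EE_1\langle-\rangle$, by lemma
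\ref{lem:boundary}. The gradient of $f_1$ there is therefore
$\big(\frac12(1-\frac1n)\bar q^2,\,\bar q\big)$. Evaluating the tangent plane
at $(\lambda,0)$,
\[
f_1(\lambda,0)\ge\psi_1(\lambda q)+\frac\lambda2\Big(1-\frac1n\Big)\bar q^2
-\lambda q\bar q
=g(q)+\frac\lambda2(q-\bar q)^2-\frac{\lambda\bar q^2}{2n}
\ge g(q)-\frac{\lambda\rho^2}{2n}\,.
\]
By \eqref{dictionary} this is the claim.
\end{proof}

\subsection{Lower bound: tangent plane near the original model.}

\begin{proposition}[Lower bound]\label{prop:lower}
There is an absolute constant $C$ such that
\[
\frac1nI(\bX;\bW)\ge\inf_{q\in[0,\rho]}\ipot(q)-C(1+\lambda)n^{-1/3}.
\]
\end{proposition}

\begin{proof}
Let $k\in(1,2]$ and $\delta>0$. The function
$h\mapsto\partial_1f_k(\lambda,h)$ takes values in $[0,1]$. By the mean value
theorem there is $h\in(0,\delta)$ with $\partial_1^2f_k(\lambda,h)\le1/\delta$.
At the point $(\lambda,h)$, proposition \ref{prop:main} gives
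$\Var_k(Q_1)\le1/(n\kappa\delta)\le2/(n\theta\delta)$. Put
$\bar q=\partial_1f_k(\lambda,h)\in[0,1]$. By \eqref{overlaps},
\[
\partial_0f_k(\lambda,h)\le\frac12\EE_k\langle Q_1^2\rangle
\le\frac{\bar q^2}{2}+\frac{1}{n\theta\delta}\,.
\]
We use monotonicity, and then the tangent plane at $(\lambda,h)$ evaluated at
$(0,\lambda\bar q)$:
\begin{align}
f_k(\lambda,0)\le f_k(\lambda,h)
&\le f_k(0,\lambda\bar q)+\lambda\,\partial_0f_k(\lambda,h)
+(h-\lambda\bar q)\,\bar q\nonumber\\
&\le f_k(0,\lambda\bar q)-\frac{\lambda\bar q^2}{2}
+\delta+\frac{\lambda}{n\theta\delta}\,.\label{tangent}
\end{align}
Now let $b=1+\lambda$ and choose
\begin{equation}\label{choice}
\theta=\frac{n^{-1/3}}{b},\qquad\delta=b\,n^{-1/3}.
\end{equation}
Each of $\delta$, $\lambda/(n\theta\delta)$ and $\theta b^2$ is then at most
$bn^{-1/3}$. Multiply \eqref{tangent} by $k\in(1,2]$, and apply \eqref{jensen}
on the left and lemma \ref{lem:boundary} on the right:
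\[
f_1(\lambda,0)\le g(\bar q)+(C_0+4)\,b\,n^{-1/3}.
\]
By \eqref{slope}, $g$ is non-increasing on $[\rho,\infty)$, so
$g(\bar q)\le\max_{[0,\rho]}g$. The result follows from \eqref{dictionary} and
$\lambda\rho^2/n\le bn^{-1/3}$.
\end{proof}

\appendix
\section*{Appendices}

\section{Proof of theorem \ref{thm:wishart} by tangent planes}

We keep the notation of section \ref{sec:proof} and repeat its two steps.

\subsection{The tilted model.}

The signal is now $\bx=(\bu,\bv)$, and we take $\phi_0=n^{-1/2}\bu\otimes\bv$,
$\phi_1=\bu$ and $\phi_2=\bv$. The overlaps satisfy
\[
Q_0=Q_1Q_2,\qquad|Q_1|\le1,\qquad|Q_2|\le\alpha .
\]
Let $\psi_{U,k}$ and $\psi_{V,k}$ be the scalar functions of the two priors.
When $r_0=0$ the model factors over the coordinates. Then $Q_1$ and $Q_2$ are
independent, and $f_k(0,y_1,y_2)=\psi_{U,k}(y_1)+\alpha\psi_{V,k}(y_2)$. By
\eqref{info},
\[
\frac1nI\big((\bU,\bV);\bW\big)
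=\frac{\lambda\alpha\rho_U\rho_V}{2}-\frac12f_1(\lambda,0,0),\qquad
\ipot(q_U,q_V)=\frac{\lambda\alpha\rho_U\rho_V}{2}-\frac12g(q_U,q_V),
\]
where
\[
g(q_U,q_V)=\psi_{U,1}(\lambda\alpha q_V)+\alpha\psi_{V,1}(\lambda q_U)
-\lambda\alpha q_Uq_V .
\]
Hence $2\Delta=f_1(\lambda,0,0)-g^*$, with
$g^*=\sup_{q_U\in[0,\rho_U]}\inf_{q_V\in[0,\rho_V]}g(q_U,q_V)$.

\subsection{Upper bound: tangent plane at the decoupled model.}

\begin{proposition}[Upper bound]
We have $\Delta\ge0$.
\end{proposition}

\begin{proof}
Given $q_U\in[0,\rho_U]$, put $q_V=\psi_{V,1}'(\lambda q_U)$, which lies in
$[0,\rho_V]$ by \eqref{slope}. Let $\bar q=\psi_{U,1}'(\lambda\alpha q_V)$. By
independence, the gradient of $f_1$ at $(0,\lambda\alpha q_V,\lambda q_U)$ is
$(\alpha q_V\bar q,\,\bar q,\,\alpha q_V)$. When the tangent plane is evaluated
at $(\lambda,0,0)$ the two terms containing $\bar q$ cancel, and we get
$f_1(\lambda,0,0)\ge g(q_U,q_V)$. As $q_U$ was arbitrary,
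$f_1(\lambda,0,0)\ge g^*$.
\end{proof}

\subsection{Lower bound: tangent plane near the original model.}

\begin{proposition}[Lower bound]
We have $2\Delta\le(C_0+4)(1+\alpha)^2(1+\lambda)\,n^{-1/3}$.
\end{proposition}

\begin{proof}
Let $b=(1+\alpha)(1+\lambda)$, and define $\theta$ and $\delta$ by
\eqref{choice}. Since $\partial_1f_k\in[0,1]$ and $\partial_2f_k\in[0,\alpha]$,
the average of $(\partial_1^2f_k+\partial_2^2f_k)(\lambda,h_1,h_2)$ over
$(h_1,h_2)\in[0,\delta]^2$ is at most $(1+\alpha)/\delta$. Fix a point of the
square where this bound holds, and let $\bar q_a=\partial_af_k$ there for
$a=1,2$. At that point, by proposition \ref{prop:main},
\[
\partial_0f_k=\EE_k\langle Q_1Q_2\rangle
\le\bar q_1\bar q_2+\frac{\Var_k(Q_1)+\Var_k(Q_2)}{2}
\le\bar q_1\bar q_2+\frac{1+\alpha}{n\theta\delta}\,.
\]
Take any $q_V\in[0,\rho_V]$. Monotonicity and the tangent plane at
$(\lambda,h_1,h_2)$ give
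\begin{align*}
f_k(\lambda,0,0)
&\le f_k(0,\lambda\alpha q_V,\lambda\bar q_1)+\lambda\,\partial_0f_k
+(h_1-\lambda\alpha q_V)\bar q_1+(h_2-\lambda\bar q_1)\bar q_2\\
&\le\psi_{U,k}(\lambda\alpha q_V)+\alpha\psi_{V,k}(\lambda\bar q_1)
-\lambda\alpha\bar q_1q_V
+(1+\alpha)\Big(\delta+\frac{\lambda}{n\theta\delta}\Big).
\end{align*}
Multiply by $k$, use \eqref{jensen} and lemma \ref{lem:boundary}, and optimise
over $q_V$:
\[
f_1(\lambda,0,0)\le\inf_{q_V\in[0,\rho_V]}g(\bar q_1,q_V)
+(C_0+4)(1+\alpha)\,b\,n^{-1/3}.
\]
It remains to see that the infimum is at most $g^*$. This is clear if
$\bar q_1\le\rho_U$. By \eqref{slope}, both $g(\,\cdot\,,\rho_V)$ and
$g(\rho_U,\,\cdot\,)$ are non-increasing. So if $\bar q_1>\rho_U$,
\[
g(\bar q_1,\rho_V)\le g(\rho_U,\rho_V)
=\inf_{q_V\in[0,\rho_V]}g(\rho_U,q_V)\le g^*.\qedhere
\]
\end{proof}

\section{A more general result for the sparse Wigner model}\label{app:sparse}

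This appendix is not needed for theorems \ref{thm:wigner} and
\ref{thm:wishart}. The proof of \eqref{wigner} made no use of sparsity. Using
it removes the restriction $\beta<1/6$.

\begin{thm}[Wigner model, all sparsity exponents]
Let $P_X=(1-\eta)\delta_0+\eta p_X$, with $p_X$ supported in $[-S,S]$ and
$n\eta\ge1$. Then the right-hand side of \eqref{wigner} can be replaced by
$C\eta(1+\lambda S^4\eta)(n\eta)^{-1/3}$, with $C$ absolute. In particular, in
the regime \eqref{regime} the left-hand side of \eqref{wigner-sparse} is
$O(n^{-(1-\beta)/3})$ for every $\beta\in[0,1)$.
\end{thm}

\begin{proof}
We make two changes to the proof of proposition \ref{prop:lower}, still with
$S=1$.

\emph{Truncation.} Let $\cA=\{\|\bx\|^2\le2n\eta\}$, and mark with a tilde the
quantities built from the conditioned prior $P(\,\cdot\,|\cA)$. The mean and
the variance of $\|\bX\|^2$ are at most $n\eta$. Hence $P(\cA)\ge1/2$, and
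$\|\bX\|^2\le2(\|\bX\|^2-\EE\|\bX\|^2)$ outside $\cA$. At $r=(\lambda,0)$ we
have $\EE[w(\bx)\ln w(\bx)]\le\lambda\|\bx\|^4/(4n)$. Convexity of $z\ln z$
and $\tilde f_1\ge0$ then give
\[
f_1(\lambda,0)\le\tilde f_1(\lambda,0)
+\frac{\lambda}{2n^2}\EE\big[\|\bX\|^4\mathbf 1_{\bX\notin\cA}\big]
\le\tilde f_1(\lambda,0)+\frac{2\lambda\eta}{n}\,.
\]
The derivation of \eqref{tangent} did not use independence of the coordinates,
so it applies to $\tilde f_k$. Now $|Q_1|\le2\eta$, so $\bar q\le2\eta$ and
both error terms gain a factor $2\eta$. Also $\tilde\cZ\le2\cZ$, so
$\tilde f_k(0,y)\le\psi_k(y)+2/(n\theta)$. Altogether,
\[
\tilde f_k(\lambda,0)\le\psi_k(\lambda\bar q)-\frac{\lambda\bar q^2}{2}
+2\eta\Big(\delta+\frac{\lambda}{n\theta\delta}\Big)+\frac{2}{n\theta}\,.
\]

\emph{The scalar bound.} The third expression in \eqref{scalar} equals
$\frac2\theta\EE\,\Phi(\cZ)$, where $\Phi(z)=z(z^\theta-1-\theta\ln z)\ge0$.
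Here $\cZ=1-\eta+\eta\cZ'$, with $\cZ'$ the scalar likelihood ratio for the
prior $p_X$. The function $\Phi$ vanishes at $1$ and is convex on
$[1,\infty)$. On $(0,1]$ it satisfies
$\Phi(z)\le\frac12\theta^2z(\ln z)^2\le\frac12\theta^2(1-z)^2$. Separating the
cases $\cZ'\ge1$ and $\cZ'<1$ gives
$\Phi(\cZ)\le\eta\Phi(\cZ')+\theta^2\eta^2/2$. Under the hypotheses of lemma
\ref{lem:boundary}, the last inequality of \eqref{scalar} applied to $p_X$ now
yields
\[
k\psi_k(y)\le\psi_1(y)+(C_0+1)\,\eta\,\theta b^2 .
\]

Take $b=1+2\lambda\eta$, $\theta=(n\eta)^{-1/3}/b$ and
$\delta=b(n\eta)^{-1/3}$. Every error term in the last three displays is
$O(\eta b(n\eta)^{-1/3})$. Together with $\tilde f_1\le k\tilde f_k$ they give
$f_1(\lambda,0)\le g(\bar q)+O(\eta b(n\eta)^{-1/3})$, and we conclude by
\eqref{dictionary} as before. In the regime \eqref{regime} we have
$\eta=\rho_n$ and $b=O(|\ln\rho_n|)$.
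\end{proof}

\end{document}
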